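\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\sL{{\cal L}}
\def\link{\mathrm{link}}
\def\HH{\mathrm{H}}
\def\Int{\mathrm{int}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\heading[1]{\smallskip\noindent{\bf #1}}
\newcommand\qed{\hfill\rule{0.1in}{0.1in}\medskip}

\title{Hopf Bands and Coxeter Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hironaka associated a fibered link to each chord system, and showed that for
systems of Coxeter-type its symmetrized Seifert form is the Coxeter form and
its monodromy is minus the Coxeter element.  This paper proves these results by
turning the disk of the chord system once around its boundary.  Each passage
across a band acts as a simple reflection, and the full turn is the fibration.
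An elementary proof of Lehmer's bound for these links is included.
\end{abstract}

\section{Introduction}

A {\it chord system} $\sL=\{\ell_1,\dots,\ell_n\}$ is an ordered family of
oriented chords of an oriented disk $D$, no two of which share an endpoint.
Write $\link(\ell_i,\ell_j)$ for the linking number of their boundaries in
$\partial D$.  This is the algebraic intersection number of the two chords, so
it is skew-symmetric.  Give the vector space $\R^{\sL}$ with basis $\sL$ the
symmetric form $B$ determined by
$$
B(\ell_i,\ell_i)=2,\qquad
B(\ell_i,\ell_j)=\link(\ell_i,\ell_j)\quad\mbox{for $i<j$}.
$$

Hironaka \cite{Hi} forms a surface $\Sigma\subset S^3$ by plumbing a Hopf band
to $D$ along each chord in turn.  Let $K$ be its boundary and $T$ its
symmetrized Seifert form.

\begin{theorem}[\cite{Hi} Theorem 1.1]\label{Form-Theorem}
For every chord system $\sL$, the link $K$ is fibered with fiber $\Sigma$, and
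there is an isomorphism $\phi:\HH_1(\Sigma;\R)\rightarrow\R^{\sL}$ that carries
$T$ to $B$.
\end{theorem}

Define reflections $s_1,\dots,s_n$ of $\R^{\sL}$, and their product $c$, by
$$
s_i(v)=v-B(\ell_i,v)\ell_i,\qquad c=s_1\cdots s_n.
$$
When $B(\ell_i,\ell_j)\le 0$ for all $i\ne j$, the system is of
{\it Coxeter-type} and $(K,\Sigma)$ is a {\it Coxeter link}.  The $s_i$ then
generate the simply-laced Coxeter group of the incidence graph of the chords,
and $c$ is its {\it Coxeter element}.

\begin{theorem}[\cite{Hi} Theorem 1.2]\label{Monodromy-Theorem}
The monodromy $h$ of a Coxeter link satisfies $\phi\circ h_*=-c\circ\phi$.
\end{theorem}

The proof in \cite{Hi} rests on three earlier results: the theorem of Stallings
and Gabai that a Murasugi sum of fibers is a fiber \cite{St}, \cite{Ga}; the
formula $h_*=M^{-1}M^t$ in terms of a Seifert matrix; and Howlett's formula
$c=-U^{-1}U^t$ \cite{Ho}.  Later accounts \cite{Le}, \cite{Hi2} also start from
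the theorem on Murasugi sums, and write $h$ as a product of Dehn twists.  We use
none of the three results.  Instead we move the disk across the bands one at a
time.  Each move is an isotopy, so it preserves the Seifert form, and this
forces it to act as a reflection.  The $n$ moves together sweep out $S^3$.  Each
reverses the sign of one chord, which accounts for the sign in $-c$.

The move itself is known.  It is Hironaka's exchange of a source for a sink
(\cite{Hi} Proposition 5.2) and Rudolph's exchange of top and bottom plumbing
(\cite{Ru} Section 3.2).  Letting the fibrations of the summands run one after
another is the principle of Gabai's geometric proof (see \cite{OP} Section 3,
and \cite{BG} for another approach).  Factoring a Coxeter element into moves at
sinks is modeled on the reflection functors of \cite{BGP}.  What we have not
seen elsewhere is the identification of the move with $s_i$ by an isometry
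argument, and the resulting proof of both theorems from this one move.

Sections~\ref{Coxeter-Section} and~\ref{Fibered-Section} contain one elementary
fact about reflections and one about the Hopf band.  Both theorems are proved in
Section~\ref{Construction-Section}, and Section~\ref{Example-Section} follows
the proof through an example.  Section~\ref{Lehmer-Section} treats the
application to Lehmer's problem, for which \cite{Hi} quotes a theorem of
McMullen \cite{Mc}.  We prove the case of that theorem which is needed.

\section{Coxeter Systems}\label{Coxeter-Section}

Let $\Gamma$ be the graph whose vertices are the chords, with an edge for each
pair that cross, and let $A=[a_{i,j}]$ be its adjacency matrix.  For a system of
Coxeter-type, $B=2I-A$ is the bilinear form of the Coxeter system of $\Gamma$.
For any chord system, the reflection $s_i$ can be recognized as follows.

\begin{lemma}\label{Reflection-Lemma}
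Let $\sigma$ be an isometry of $(\R^{\sL},B)$ that sends $\ell_i$ to $-\ell_i$
and changes every vector by a multiple of $\ell_i$.  Then $\sigma=s_i$.
\end{lemma}

\heading{Proof.} If $\sigma(v)=v+m\ell_i$, then
$B(\ell_i,v)=B(-\ell_i,v+m\ell_i)=-B(\ell_i,v)-2m$.  Hence
$m=-B(\ell_i,v)$. \qed

\section{Monodromy of fibered links}\label{Fibered-Section}

Let $\Sigma\subset S^3$ be a compact connected oriented surface with boundary
$K$, and let $h$ be a homeomorphism of $\Sigma$.  The link $K$ is {\it fibered},
with fiber $\Sigma$ and {\it monodromy} $h$, if there is a continuous map
$G:\Sigma\times[0,1]\rightarrow S^3$ such that
\begin{description}
\item{(1)} $G(x,0)=x$ and $G(x,1)=h(x)$ for all $x$, and $G(x,t)=x$ for
$x\in K$; and
\item{(2)} $G$ maps $\Int\Sigma\times(0,1)$ bijectively onto
$S^3\setminus\Sigma$, leaving $\Sigma$ on its positive side.
\end{description}
By compactness $G$ is a quotient map.  Thus the bijection in (2) is a
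homeomorphism, and $S^3\setminus K$ is the mapping torus of $h$ on $\Int\Sigma$.

For a cycle $\alpha$ on $\Sigma$, let $\alpha^+$ be its push-off to the positive
side.  The symmetrized Seifert form is
$$
T(\alpha,\beta)=\link(\alpha^+,\beta)+\link(\beta^+,\alpha).
$$
Any isotopy of the surface, meaning a continuous family of embeddings, preserves
$T$.  Indeed, every integral class is represented by an embedded 1-manifold
$\alpha$, and $T(\alpha,\alpha)$ is twice the linking number of $\alpha$ with a
parallel copy lying in the surface.

By a {\it Hopf band} we mean an unknotted annulus whose core $\gamma$ has
$\link(\gamma^+,\gamma)=1$.

\begin{lemma}\label{Hopf-Lemma}
A Hopf band $N$ has an isotopy onto itself that fixes $\partial N$ and maps
$\Int N\times(0,1)$ bijectively onto $S^3\setminus N$.  It leaves $N$ on the
positive side and returns from the negative side.
\end{lemma}

\heading{Proof.} Up to ambient isotopy,
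$N=\{(z,w)\in S^3\subset\C^2 : z\bar w\ge0\}$, the union of the Hopf circles
through the points $(\cos r,\sin r)$, $0\le r\le\pi/2$.  The flow
$$
(z,w)\mapsto\left(e^{2\pi it|w|^2}z,\ e^{-2\pi it|z|^2}w\right)
$$
fixes $\partial N=\{zw=0\}$ and multiplies $z\bar w$ by $e^{2\pi it}$.  Run it
for unit time, in the direction that leaves $N$ on the positive side. \qed

\section{Construction}\label{Construction-Section}

Place $D$ in $S^3$ and turn it once around its boundary, starting toward its
positive side.  The successive positions, called {\it pages}, fill $S^3$ and
meet only along $\partial D$.  Each page carries a copy of $\sL$.  Mark pages
$$
D=D_n,\ D_{n-1},\ \dots,\ D_1,\ D_0=D
$$
in the order in which they are passed, and let $P_i$ be the closed wedge from
$D_i$ to $D_{i-1}$.  (If $n=1$, read $P_1$ as $S^3$ cut open along $D$.)

In $P_i$ place a narrow band $R_i$ whose core is the copy of $\ell_i$ on the
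middle page of $P_i$.  The band meets $\partial P_i$ only in its two ends, which
are short arcs of $\partial D$.  Give it the full twist that makes $D\cup R_i$ a
Hopf band.  Every $D_k\cup R_i$ is then a Hopf band, since $D_k$ can be turned
to $D$ without crossing $R_i$.  Set
$$
\Sigma_k=D_k\cup R_1\cup\dots\cup R_n,\qquad 0\le k\le n.
$$
The surface $\Sigma=\Sigma_n=\Sigma_0$ is the one constructed in \cite{Hi}
Section 5.  The twists and the order of the bands have been chosen so that, as
there, the Seifert matrix is upper triangular with ones on the diagonal.

Let $\gamma_i$ be the loop on $\Sigma_k$ that runs along $\ell_i$ in $D_k$ and
returns along the core of $R_i$.  These loops form a basis of
$\HH_1(\Sigma_k;\R)$.  Define $\phi_k:\HH_1(\Sigma_k;\R)\rightarrow\R^{\sL}$ by
$$
\phi_k(\gamma_i)=
\left\{
\begin{array}{rl}
\ell_i&\mbox{if $i\le k$}\\
-\ell_i&\mbox{if $i>k$.}
\end{array}
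\right.
$$
Thus a chord changes sign when the disk has passed its band.  Put $\phi=\phi_n$,
so that $\phi_0=-\phi$.

\begin{lemma}\label{Form-Lemma}
Each $\phi_k$ carries the form $T$ of $\Sigma_k$ to $B$.
\end{lemma}

\heading{Proof.} The twist gives $T(\gamma_i,\gamma_i)=2$.  Suppose that,
turning from $D_k$, one meets $R_b$ before $R_a$.  Each $\gamma_i$ bounds the
disk $\Delta_i$ traced by $\ell_i$ between $D_k$ and the core of $R_i$.  Since
$\gamma_a$ and $\gamma_b$ can meet only in $\Int D_k$, we may push either off
the other by moving its chord to a page just after $D_k$.  If the two chords
cross, then $\gamma_a^+$ meets $\Delta_b$ once, with sign $\link(\ell_a,\ell_b)$,
while $\gamma_b^+$ meets $\Delta_a$ twice, with opposite signs.  If they do not
cross, there are no intersections.  In both cases
$T(\gamma_a,\gamma_b)=\link(\ell_a,\ell_b)$.

From $D_k$ the bands are met in the order $k,\dots,1,n,\dots,k+1$.  For $i<j$ it
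follows that $T(\gamma_i,\gamma_j)=B(\ell_i,\ell_j)$, unless $i\le k<j$.  In
that case $T(\gamma_i,\gamma_j)=\link(\ell_j,\ell_i)=B(\ell_i,-\ell_j)$. \qed

We now move the disk across one band.  Let $N_i=D_i\cup R_i$.

\begin{lemma}\label{Move-Lemma}
There is an isotopy from $\Sigma_i$ to $\Sigma_{i-1}$ that fixes every point
outside $\Int N_i$ and maps $\Int N_i\times(0,1)$ bijectively onto
$(\Int P_i)\setminus R_i$.  Its final map $g_i:\Sigma_i\rightarrow\Sigma_{i-1}$
satisfies
$$
\phi_{i-1}\circ (g_i)_*=s_i\circ\phi_i.
$$
\end{lemma}

\heading{Proof.} Open the wedge $P_i$ out to a full turn, so that $D_{i-1}$ is
glued to $D_i$.  The result is a 3-sphere in which $N_i$ is a Hopf band.  Take
the isotopy of Lemma~\ref{Hopf-Lemma}, and cut along the disk again.  The moving
annulus touches the interior of the disk only at the start, from the side that
becomes $D_i$, and at the end, from the side that becomes $D_{i-1}$.  So we
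obtain an isotopy in $P_i$ from $N_i$ to $D_{i-1}\cup R_i$ that sweeps out
$(\Int P_i)\setminus R_i$.  The other bands meet $P_i$ only in $\partial N_i$,
which is fixed, so we can extend the isotopy by keeping them still.

Identify $\Sigma_i$ with $\Sigma_{i-1}$ by matching the two pages and using the
identity on the bands.  Then $g_i$ is the identity outside the interior of an
annulus with core $\gamma_i$.  Hence $(g_i)_*$ fixes $\gamma_i$ and changes
every class by a multiple of $\gamma_i$.  The maps $\phi_i$ and $\phi_{i-1}$
differ only in the sign they give to $\gamma_i$.  Therefore
$\sigma=\phi_{i-1}\circ(g_i)_*\circ\phi_i^{-1}$ sends $\ell_i$ to $-\ell_i$ and
changes every vector by a multiple of $\ell_i$.  Isotopies preserve $T$, so
$\sigma$ is an isometry of $B$ by Lemma~\ref{Form-Lemma}.
Lemma~\ref{Reflection-Lemma} gives $\sigma=s_i$. \qed

\begin{lemma}\label{Turn-Lemma}
The link $K=\partial\Sigma$ is fibered, with fiber $\Sigma$ and monodromy
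$h=g_1\circ\dots\circ g_n$.
\end{lemma}

\heading{Proof.} Perform the moves across $P_n,\dots,P_1$ in succession.  This
gives an isotopy $F:\Sigma\times[0,n]\rightarrow S^3$ from the inclusion to $h$,
which fixes $K$ and leaves $D$ on its positive side.  The complement of $\Sigma$
is the disjoint union of the sets $(\Int P_i)\setminus R_i$ and the open disks
$\Int D_k$, $0<k<n$.  So each point of the complement is $F(x,t)$ for exactly
one pair $(x,t)$.

Follow a point $x\in\Int\Sigma$.  If it lies in $\Int D$, it starts moving at
once.  If it lies in $R_i$, it waits for the move across $P_i$ and starts then.
It keeps going as long as each move delivers it to the interior of the next
marked page.  It stops for good on reaching $D_0$ or the band of the current
move, since no later move disturbs that band.  Its path therefore consists of
one uninterrupted passage through $S^3\setminus\Sigma$, possibly preceded and
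followed by a pause on $\Sigma$.

It remains to remove the pauses.  Let $u_i(x)$ be the distance from the position
of $x$ at the start of the move across $P_i$ to the closed set
$\Sigma_i\setminus\Int N_i$.  This continuous function is positive exactly when
$x$ takes part in that move.  Hence $u=u_1+\dots+u_n$ is positive on
$\Int\Sigma$.  Allot to each move the time $u_i(x)$ in place of unit time,
rescaling linearly.  This defines a continuous surjection
$$
Q:\Sigma\times[0,n]\rightarrow\{(x,s): x\in\Sigma,\ 0\le s\le u(x)\}
$$
that collapses the pauses and nothing else.  By compactness $Q$ is a quotient
map, so $F=F'\circ Q$ with $F'$ continuous.  The map $G(x,t)=F'(x,t\,u(x))$
satisfies conditions (1) and (2) of Section~\ref{Fibered-Section}. \qed

Lemma~\ref{Turn-Lemma} and the case $k=n$ of Lemma~\ref{Form-Lemma} prove
Theorem~\ref{Form-Theorem}.  Applying Lemma~\ref{Move-Lemma} $n$ times gives
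$$
-\phi\circ h_*=\phi_0\circ(g_1)_*\circ\dots\circ(g_n)_*
=s_1\cdots s_n\circ\phi_n=c\circ\phi.
$$
This proves Theorem~\ref{Monodromy-Theorem}.  The argument applies to every
chord system, whether or not it is of Coxeter-type.

\section{An example of a Coxeter link}\label{Example-Section}

Take two chords with $\link(\ell_1,\ell_2)=-1$, so that $\Gamma=A_2$ and $K$ is
a trefoil.  By Lemma~\ref{Move-Lemma}, the move across $P_2$ fixes $\gamma_2$
and sends $\gamma_1$ to $\phi_1^{-1}(\ell_1+\ell_2)=\gamma_1-\gamma_2$.  The
move across $P_1$ fixes $\gamma_1$ and sends $\gamma_2$ to
$\phi_0^{-1}(-\ell_1-\ell_2)=\gamma_1+\gamma_2$.  Thus
$$
h_*(\gamma_1)=-\gamma_2,\qquad h_*(\gamma_2)=\gamma_1+\gamma_2,
$$
while $c(\ell_1)=\ell_2$ and $c(\ell_2)=-\ell_1-\ell_2$.  The characteristic
polynomial of $h_*$ is $x^2-x+1$.

\section{Application to Lehmer's problem}\label{Lehmer-Section}

For a monic polynomial $p$, let $\mu(p)$ denote its {\it Mahler measure}, the
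product of the moduli of its roots outside the unit circle.  Lehmer's polynomial
\cite{Leh}
$$
p_L(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1
$$
has just one such root, $\lambda=\mu(p_L)=1.17628\dots$.  Put
$\tau=\sqrt{\lambda}$, so that $\tau+\tau^{-1}=2.0065\dots$.  We write $\rho$
for spectral radius.

We use the classical description of the affine diagrams $\tilde A_m$ $(m\ge2)$,
$\tilde D_m$ $(m\ge4)$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ \cite{Sm}.
Every connected graph either contains one of them or is contained in one, where
subgraphs need not be induced.  Each of them has a primitive positive integer
eigenvector $\delta$ with adjacency eigenvalue 2.  In the order listed,
$$
|\delta|^2=m+1,\quad 4m-8,\quad 24,\quad 48,\quad 120.
$$
The next lemma is known from the classification in \cite{CDG}.  Here is a direct
proof.

\begin{lemma}\label{Gap-Lemma}
If $\Gamma$ is connected and $\rho(A)>2$, then $\rho(A)\ge\tau+\tau^{-1}$.
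\end{lemma}

\heading{Proof.} Since $\rho(A)>2$, the graph $\Gamma$ properly contains an
affine diagram $\Gamma_0$.  Choose one with the fewest vertices, and an edge
$ab$ of $\Gamma$, not in $\Gamma_0$, with $a\in\Gamma_0$.

We claim that $\Gamma_0$ has at most nine vertices.  Otherwise it is a cycle or
a $\tilde D_m$.  If $b\in\Gamma_0$, the edge $ab$ creates a cycle with fewer
vertices.  If $b\notin\Gamma_0$ and $a$ is a non-leaf of $\tilde D_m$, it
creates a smaller diagram of type $\tilde D$.  In the remaining cases it creates
an $\tilde E_8$.  Each case contradicts minimality.  Hence $|\delta|^2\le48$
unless $\Gamma_0=\tilde E_8$.

Suppose that $\Gamma_0=\tilde E_8$, $b\notin\Gamma_0$ and $\delta_a=1$.  Then
$a$ is the end of the long arm, and $\Gamma$ contains $E_{10}$.  The adjacency
matrix of $E_{10}$ has characteristic polynomial
$$
\chi(y)=y^{10}-9y^8+27y^6-31y^4+12y^2-1,
$$
and $t^{10}\chi(t+t^{-1})=p_L(t^2)$.  So $\rho(A)\ge\tau+\tau^{-1}$.

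In all other cases, extend $\delta$ by zero, let $e_b$ be the basis vector at
$b$, and put
$$
x=\left\{
\begin{array}{ll}
\delta&\mbox{if $b\in\Gamma_0$}\\
\delta+e_b&\mbox{if $b\notin\Gamma_0$ and $\delta_a\ge2$}\\
2\delta+e_b&\mbox{if $b\notin\Gamma_0$ and $\delta_a=1$.}
\end{array}
\right.
$$
Then $x^tAx\ge2|x|^2+2$ and $|x|^2\le4\cdot48+1=193$.  Therefore
$\rho(A)\ge2+2/193>\tau+\tau^{-1}$. \qed

The following is \cite{Hi} Theorem 7.1.  The alternative $\mu(p)=1$ is left
implicit there, and occurs for the trefoil.  The lower bound for $c$ in terms of
$\rho(A)$ is McMullen's bicolored bound \cite{Mc}.  We reach it through the
matrices $A_t$ below, an idea taken from Varga's work on overrelaxation
\cite{Va}.

\begin{theorem}
Let $p$ be the characteristic polynomial of the monodromy of a Coxeter link.
Then $\mu(p)=1$ or $\mu(p)\ge\mu(p_L)$.
\end{theorem}

\heading{Proof.} By Theorem~\ref{Monodromy-Theorem}, the roots of $p$ are the
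eigenvalues of $-c$.  If $\rho(A)\le2$, then $B$ is positive semi-definite.
Since $c$ is the identity on the radical of $B$ and is orthogonal on the
quotient, $\mu(p)=1$.

Suppose $\rho(A)>2$.  The span of each component of $\Gamma$ is preserved by
$c$, which acts there as a Coxeter element, so we may assume $\Gamma$ is
connected.  For $t>0$ let $A_t=tA^++t^{-1}A^-$, where $A^+$ and $A^-$ are the
upper and lower triangular parts of $A$.  By the Perron--Frobenius theorem,
$A_t$ has a positive eigenvector $x$ with eigenvalue $\rho(A_t)$, and $A$ has a
positive unit eigenvector $v$ with eigenvalue $\rho(A)$.  Then
$$
\rho(A_t)=\sum_i v_i^2\,\frac{(A_tx)_i}{x_i}
=\sum_{i<j}a_{i,j}\left(v_i^2\,\frac{tx_j}{x_i}+v_j^2\,\frac{x_i}{tx_j}\right)
\ge\sum_{i<j}2a_{i,j}v_iv_j=\rho(A).
$$
By Lemma~\ref{Gap-Lemma}, $\rho(A_t)\ge t+t^{-1}$ at $t=\tau$.  The inequality
is reversed for large $t$, because $A_t/t$ tends to the nilpotent matrix $A^+$.
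Hence $\rho(A_t)=t+t^{-1}$ for some $t\ge\tau$.  For this $t$ the eigenvector
equation reads
$$
t^2x_i=-x_i+\sum_{j<i}a_{i,j}x_j+\sum_{j>i}a_{i,j}\,t^2x_j.
$$
The reflection $s_i$ replaces the $i$th coordinate of a vector by the sum of the
neighboring coordinates minus itself, and changes no other coordinate.  So
applying $s_n,\dots,s_1$ to $x$ multiplies its coordinates by $t^2$, one after
another.  Thus $c(x)=t^2x$, and $\mu(p)\ge t^2\ge\lambda$. \qed

\end{document}
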